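\documentclass[fontsize=11pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Almost All Great-Circle Arrangements\\ Are 3-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Felsner, Hurtado, Noy and Streinu (2000) states that three colors
suffice for the graph of any simple arrangement of great-circles. Chiu, Felsner,
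Scheucher, Schr\"oder, Steiner and Vogtenhuber (2022) confirmed it for
$\triangle$-saturated arrangements and for a recursively constructed family.

We prove the conjecture for almost all arrangements: with probability tending to~1,
an arrangement of $n$ independent random great-circles is 3-colorable, and antipodal
vertices can even be given the same color. This holds for every distribution with a
continuous density. It also holds when an arbitrary arrangement is randomly perturbed
by an arbitrarily small fixed angle. The main tool is a reducible configuration of
21 lines.

Chiu et al.\ also conjectured that all simple arrangements of at least 7
great-pseudocircles have an antipodal 3-coloring. We show that this fails for
infinitely many sizes, starting with 26.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{arrangement of great-circles} is a finite set $\cA$ of great-circles on the
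sphere. It is \emph{simple} if no point lies on three of them. The crossings of the
circles and the arcs between consecutive crossings form the \emph{arrangement graph},
which is planar and, for simple $\cA$, 4-regular. We call $\cA$ \emph{3-colorable} if
this graph has a proper vertex coloring with three colors. A coloring is
\emph{antipodal} if opposite vertices have the same color. Antipodal colorings are the
colorings of the \emph{projective graph} of $\cA$, which arises by identifying opposite
points. The same terms apply to \emph{great-pseudocircles}, the lifts to the sphere of
the pseudolines of a projective arrangement.

The graph of a simple arrangement of lines in the Euclidean plane can be 3-colored
greedily along a sweep~\cite{FHNS}. For arbitrary circles four colors may be needed, as
Koester showed~\cite{Koester}. The case of great-circles is the subject of a
conjecture from 2000.

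\begin{conjecture}[Felsner, Hurtado, Noy and Streinu~\cite{FHNS}]
\label{conj:FHNS}
All simple arrangements of great-circles are 3-colorable.
\end{conjecture}

Computer enumeration confirms this for up to 11 circles~\cite{Krasser,Chiu}. A preprint
of Cahit~\cite{Cahit} claims a proof, but the later literature treats the problem as
open. The strongest results we know of are those of Chiu et al.~\cite{Chiu}. They
derived the conjecture from the Four Color Theorem for \emph{$\triangle$-saturated}
arrangements, in which each edge bounds exactly one triangular face, and they showed
that replacing a circle by a suitable bundle of three preserves 3-colorability. For
general intersecting arrangements of $n$ pseudocircles they bounded the fractional
chromatic number by $3+\frac{6}{3n-2}$. They also proposed three stronger forms of
Conjecture~\ref{conj:FHNS}, one of which asks for antipodal 3-colorings.

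\paragraph*{Results and outline}

The known 3-colorable families have a very special structure. Our main result,
Theorem~\ref{thm:main}, establishes Conjecture~\ref{conj:FHNS} for typical arrangements.

In Section~\ref{sec:reducible} we construct an arrangement of 21 lines to which
\emph{every} 3-coloring of its surroundings extends. Copies of it, and larger
configurations built from such copies, cannot meet a minimal subgraph that is not
3-colorable.

In Section~\ref{sec:random} we prove that $n$ independent random great-circles have an
antipodal 3-coloring with probability $1-o(1)$. The circles may be uniformly
distributed, or have any common continuous density, or be small random perturbations of
$n$ circles chosen by an adversary. For these arrangements both the chromatic number and
the fractional chromatic number are exactly~3. The proof shows that a large face of a
minimal non-3-colorable subgraph could not end anywhere. This idea is borrowed from the
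growth of critical droplets in bootstrap percolation~\cite{vanEnter,AL}.

In Section~\ref{sec:antipodal} we show that for $n=24\cdot 2^t+2$ there are simple
arrangements of $n$ great-pseudocircles without an antipodal 3-coloring. This disproves
Conjecture~17(c) of~\cite{Chiu}.

Conjecture~\ref{conj:FHNS} itself remains open. Section~\ref{sec:discussion} describes
what is missing.

\section{Reducible configurations}
\label{sec:reducible}

Throughout, the colors are the elements of $\ZZ_3$.

\subsection{An arrangement of 21 lines}

\begin{theorem}
\label{thm:seed}
There is a simple Euclidean arrangement $\cS$ of 21 pairwise crossing lines with the
following property. If each of the 42 unbounded edges forbids one color at its vertex,
then the graph of $\cS$ has a proper 3-coloring that uses no forbidden color.
\end{theorem}

\begin{proof}
Let $T_0,\dots,T_{13}$ be the tangents of the unit circle at the corners of a regular
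14-gon, in counterclockwise order. For odd $i$, add a parallel line $T_i'$ slightly
farther from the origin. Perturb these 21 lines slightly so that they form a simple
arrangement $\cS$ without parallels. The crossings created by the perturbation are
farther from the origin than all the others.

Split each line, at its point nearest to the origin, into a counterclockwise ray and a
clockwise ray. Call the edge containing this point a \emph{middle edge}. For
$t\in\ZZ_7$ we name the rays as follows.
\[
\begin{array}{l|ccc}
 & T_{2t} & T_{2t+1} & T'_{2t+1}\\ \hline
\text{counterclockwise ray} & A_{3t} & A_{3t+2} & A_{3t+1}\\
\text{clockwise ray} & B_{3t} & B_{3t+1} & B_{3t+2}
\end{array}
\]
The counterclockwise ray of $T_i$ meets the clockwise rays of $T_{i+1},\dots,T_{i+6}$ in
this order, and a ray meets $T_j$ just before $T'_j$. Hence $A_a$ successively meets
$B_{a+1},\dots,B_{a+9}$, and $B_b$ successively meets $A_{b-1},\dots,A_{b-9}$. The only
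exception is that $A_{3t+1}$ and $B_{3t+2}$, which lie on the same line, do not cross.

For $1\le d\le 9$ write $v_{p,d}$ for the crossing of $A_a$ and $B_{a+d}$, where
$p=2a+d\in\ZZ_{42}$. We call $d$ its \emph{row} and $p$ its \emph{position}. The vertex
$v_{p,d}$ exists whenever $p\equiv d \pmod 2$, except for $v_{6t+3,1}$. The edges within
these nine rows are the edges $v_{p,d}\,v_{p\pm1,d+1}$ and the middle edges
\begin{equation}
\label{eq:middle}
v_{6t-1,1}\,v_{6t+1,1},\qquad v_{6t+1,1}\,v_{6t+5,1},\qquad v_{6t+2,2}\,v_{6t+4,2}
\qquad (t\in\ZZ_7).
\end{equation}
Each vertex in rows $1,\dots,7$ has four neighbors, all in rows $1,\dots,8$.

First color all vertices outside rows $1,\dots,7$ greedily, by decreasing distance from
the origin. Such a vertex is not on a middle edge, so on each of its two lines it has a
neighbor closer to the origin. Thus at most two colors are excluded at each step. This
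takes care of all forbidden colors and colors rows 8 and 9.

For $2\le d\le 8$, rows $d$ and $d+1$ form a cycle with one vertex in each position.
Given a proper coloring of this cycle, let $c_p$ be the color in position $p$, and call
$s_p=c_{p+1}-c_p\in\{+1,-1\}$ a \emph{sign}. For $d\ge3$ we pass to the next cycle by
replacing each $v_{p,d+1}$ with $v_{p,d-1}$. Giving the new vertex the color $c_p$
leaves the signs unchanged. Giving it the color $c_{p-1}+c_{p+1}-c_p$ interchanges
$s_{p-1}$ and $s_p$. Both choices are proper, and they can be made independently at the
vertices of the new row.

Divide the signs into seven blocks $(x_1,\dots,x_6)=(s_{6t-1},\dots,s_{6t+4})$ and never
interchange signs of different blocks. Coloring rows $7,6,\dots,2$ gives six rounds. In
these rounds we may alternately interchange any of the pairs $x_2x_3$, $x_4x_5$ and any
of the pairs $x_1x_2$, $x_3x_4$, $x_5x_6$. This is the odd-even transposition sorting
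network on six elements~\cite[Section~5.3.4]{Knuth}, so we can put each block in any
order we like. Up to negation, a block has at most three minus signs. Hence we can
arrange that on the cycle of rows 2 and 3 each block is one of
\[
{+}{+}{+}{+}{+}{+},\qquad {+}{+}{-}{+}{+}{+},\qquad {-}{-}{+}{+}{+}{+},\qquad
{-}{-}{-}{+}{+}{+},
\]
or the negative of one of these. Finally, give each $v_{p,1}$ the color of $v_{p,3}$.

It remains to check the middle edges. The color differences along the three edges
in~\eqref{eq:middle} are $x_1+x_2$, $x_3+x_4+x_5+x_6$ and $x_4+x_5$. For each of the
four patterns, all three are nonzero in $\ZZ_3$.
\end{proof}

\subsection{Seeds and traps}

Let $\cA$ be a simple arrangement of at least 100 great-circles. A \emph{critical
subgraph} is a subgraph of the projective graph that is not 3-colorable, while all its
proper subgraphs are. It has minimum degree at least 3, and one exists exactly if $\cA$
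has no antipodal 3-coloring. A vertex of $\cA$ is \emph{reducible} if its image in the
projective graph lies in no critical subgraph.

A \emph{chart} is the central projection of an open hemisphere to its tangent plane,
possibly followed by a similarity. In a chart, great-circles appear as lines. Two lines
are \emph{$\eta$-close} if, for suitable orientations, their directions and their signed
distances from the origin differ by at most $\eta$.

A \emph{seed} is a compact convex region of a chart that is met by exactly 21 circles of
$\cA$, where these form an arrangement isomorphic to $\cS$ with all crossings in the
interior of the region. A seed remains a seed when the circles are moved slightly.

\begin{lemma}
\label{lem:seed}
All vertices in a seed are reducible.
\end{lemma}

\begin{proof}
Suppose that a critical subgraph $K$ contains some of them. Deleting them leaves a
3-colorable graph. Each edge of $K$ that leaves the seed forbids one color, so the
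coloring extends to $K$ by Theorem~\ref{thm:seed}. This is a contradiction.
\end{proof}

Seeds can be made small and flat.

\begin{lemma}
\label{lem:squeeze}
Let $\ell$ and $\lambda$ be distinct lines through a point $z$. There are affine images
of $\cS$ that contain $\ell$, have all vertices arbitrarily close to $z$, and have their
other 20 lines arbitrarily close to $\lambda$.
\end{lemma}

\begin{proof}
Choose affine coordinates with $\lambda$ as $x$-axis and $\ell$ as $y$-axis. Place $\cS$
so that one of its lines is $\ell$, and apply
$(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$ with $\varepsilon\to0$.
\end{proof}

In a random arrangement, several circles may run very close together for a long
distance, and then no seed fits around one of them alone. The next configuration deals
with such bundles.

\begin{lemma}
\label{lem:trap}
Let $j\le50$ and let $I$ be a nonempty open interval of directions. There are distinct
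non-horizontal lines $\lambda_1,\dots,\lambda_k$, with directions in $I$ and meeting the
open unit disc, such that the following holds for all small $\eta>0$. Suppose that, in
some chart, the circles of $\cA$ meeting the unit disc are
\begin{enumerate}[(a)]
\item $k$ circles that are $\eta$-close to $\lambda_1,\dots,\lambda_k$, respectively, and
\item $j$ circles that are $\eta$-close to the $x$-axis and pairwise disjoint in the disc.
\end{enumerate}
Then each of the circles in (b) has a reducible vertex in the disc.
\end{lemma}

In this situation we call the disc a \emph{trap} for each of the circles in~(b). It
remains a trap when circles missing it are added to $\cA$.

\begin{proof}
We first ignore $I$. Take $w=j+2$ vertical lines with abscissae in $(0,\frac14)$. They
meet the circle of radius $\frac12$ about the origin in $2w$ points. At each such point
$z$ apply Lemma~\ref{lem:squeeze}, with $\ell$ the vertical line and $\lambda$ the tangent
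at $z$. The tangent meets the disc of radius $\frac12$ only in $z$. So we can obtain $2w$
disjoint small seeds such that the 20 new lines of each seed avoid all other seeds, the
parts of the vertical lines between the seeds, and the segment $[0,\frac14]$ of the
$x$-axis. The $w$ vertical lines and the $40w$ new lines are
$\lambda_1,\dots,\lambda_k$. None of them is horizontal.

For small $\eta$, the circles in (b) and the perturbed vertical lines form a grid with
$j$ rows and $w$ columns, whose edges are edges of $\cA$. Each edge leaving a column at
the top or bottom ends in a seed. Suppose that a critical subgraph $K$ contains a vertex
of the grid. Delete the grid vertices from $K$ and 3-color the rest. By
Lemma~\ref{lem:seed}, $K$ has no vertex in a seed. So the only constraints on the grid
are at most one forbidden color at each vertex of its first and last column.

Color these two paths greedily, with colors $f(1),\dots,f(j)$ and $f(j+2),\dots,f(2j+1)$
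from top to bottom. Choose $f(j+1)$ different from $f(j)$ and $f(j+2)$. Give the vertex
in row $r$ and column $x$ the color $f(r+x-1)$. This yields a proper 3-coloring of $K$,
a contradiction.

To control the directions, pick a non-horizontal direction $\varphi\in I$ and apply the
map $(x,y)\mapsto\frac12(\varepsilon x+y\cos\varphi,\;y\sin\varphi)$ to the construction.
It preserves the $x$-axis and maps the unit disc into itself. As $\varepsilon\to0$, the
directions of all $\lambda_i$ tend to $\varphi$.
\end{proof}

\begin{lemma}
\label{lem:convex}
Let $\widetilde K$ be the lift to the sphere of a critical subgraph. Every face of
$\widetilde K$ is a convex spherical polygon, possibly a lune.
\end{lemma}

\begin{proof}
Each vertex of $\widetilde K$ keeps at least three of its four edges, so all angles of
$\widetilde K$ are at most $\pi$. The rest is the usual passage from local to global
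convexity. Fix a point $x$ in an open face $F$. The set of all $y\in F\setminus\{-x\}$
for which the shorter arc $xy$ lies in $F$ is open and nonempty. It is also closed in
$F\setminus\{-x\}$. Otherwise some arc $xy$ would meet $\widetilde K$ while being a
limit, from one side, of arcs that do not, and $\widetilde K$ would have an angle larger
than $\pi$ at the first point of contact. Since $F\setminus\{-x\}$ is connected, the
claim follows.
\end{proof}

\section{Random arrangements are 3-colorable}
\label{sec:random}

Let $\mu$ be the rotation invariant probability measure on great-circles, and let
$\Lambda\ge1$. A random great-circle is \emph{$\Lambda$-diffuse} if it has a density with
respect to $\mu$ that is at most $\Lambda$ everywhere, and at least $1/\Lambda$ on all
circles within angle $1/\Lambda$ of some fixed circle. Independent diffuse circles form
a simple arrangement almost surely.

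\begin{theorem}
\label{thm:main}
For all $\Lambda\ge1$ and $\varepsilon>0$ there is $n_0$ such that any $n\ge n_0$
independent $\Lambda$-diffuse great-circles form an arrangement with an antipodal
3-coloring with probability at least $1-\varepsilon$.
\end{theorem}

The circles need not have the same distribution. The theorem therefore also covers
random perturbations in the sense of smoothed analysis~\cite{ST}. Since every simple
arrangement of at least three great-circles has a triangular face, we obtain the
following.

\begin{corollary}
\label{cor:main}
In each of the following models, with probability tending to~1 as $n\to\infty$, the
arrangement has an antipodal 3-coloring, and its chromatic number and fractional
chromatic number both equal~3.
\begin{enumerate}[(a)]
\item The $n$ circles are drawn independently from $\mu$, or from any fixed distribution
with a continuous density.
\item For a fixed $\delta>0$, each of $n$ arbitrary great-circles is independently
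replaced by a uniformly random circle within angle $\delta$ of it.
\end{enumerate}
\end{corollary}

We first show that all long arcs near a given point contain reducible vertices
(Section~\ref{sec:arcs}). With a small but fixed probability, a wall of seeds at that
point forces any critical subgraph to have a large face there. Such a face has a long
side, which is impossible (Section~\ref{sec:walls}). Finally, a wall is very likely to
occur somewhere (Section~\ref{sec:proof}).

\subsection{Preliminaries}
\label{sec:prelim}

Unless stated otherwise, constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on
$\Lambda$.

Put $\gamma=1/(4\Lambda)$, and fix a finite set of great-circles such that every
great-circle is within angle $\gamma$ of one of them. By the pigeonhole principle this
set contains a circle $Z$ for which $\Omega(n)$ of our random circles have density at
least $1/\Lambda$ on the set $U$ of circles within angle $3\gamma$ of $Z$. Each of these
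can be sampled by first tossing a coin with success probability $\mu(U)/(2\Lambda)$. On
success the circle is uniform on $U$, and we call it \emph{active}. Otherwise it has a
distribution with density at most $2\Lambda$. For some $\beta=\beta(\Lambda)>0$, at least
$2\beta n$ circles are active with probability $1-o(1)$. From now on we condition on
such an outcome of the coins.

A \emph{standard family} consists of at most $n$ independent circles with densities
$O(1)$, at least $\beta n$ of which are active. Our family is standard, and so is
every family obtained by deleting $o(n)$ of its circles.

We scale the sphere to radius $n$, so that edges typically have length of order~1. Let
$B(x,r)$ be the spherical disc of radius $r$ about $x$. The \emph{band} is the set of
points within distance $\gamma n$ of $Z$. In the unscaled chart centered at a point,
distances in any fixed bounded region are correct up to a factor $1+o(1)$. On the lines
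meeting that region, $\mu$ has density of order $1/n$ with respect to Lebesgue measure
in the parameters direction and signed distance.

We use three facts about a fixed great-circle $D$ and a random great-circle $C$ with
density $O(1)$.
\begin{enumerate}[(G1)]
\item The circle $C$ meets $B(x,r)$ with probability $O(r/n)$. The probability that it
does so and also has angle at most $\theta$ with $D$ is $O(r\theta/n)$.
\item Let $\alpha\subseteq D$ be an arc of length $L$. The probability that $C$ has
angle at most $\theta$ with $D$ and comes within distance 2 of $\alpha$ is
$O(\theta(1+\theta L)/n)$.
\item If two great-circles have angle at least $\theta$, then the points of one within
distance 2 of the other are covered by two arcs of length $O(1/\theta)$.
\end{enumerate}
For (G1), note that a pole of $C$ must lie in a spherical strip of angular width
$O(r/n)$, and in the second case also in a cap of angular radius $\theta$. For (G2), let
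$p$ and $q$ be unit normals of $C$ and $D$ with $|p-q|\le\theta$. For $x,x'\in D$ we have
$|\langle p,x\rangle|\le|\langle p,x'\rangle|+\theta|x-x'|$. So $C$ comes within distance
$O(1+\theta L)$ of the midpoint of $\alpha$, and (G1) applies. Fact (G3) follows from the
spherical law of sines.

We also use Freedman's inequality~\cite{Freedman}: if the differences of a martingale
are bounded by $b$ in absolute value and their conditional variances sum to at most $V$,
then the martingale ends at least $t$ below its initial value with probability at most
$\exp(-t^2/(2V+2bt/3))$.

\subsection{Long arcs contain traps}
\label{sec:arcs}

An arc $\alpha$ of a circle $C$ \emph{has $h$ traps} if there are $h$ disjoint discs of
radius 1, centered on $\alpha$ and meeting $C$ only within $\alpha$, each of which
contains a trap for $C$.

\begin{lemma}
\label{lem:arc}
Let $C$ be a fixed great-circle, and let $\alpha\subset C$ be an arc in the band of
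length $L\le n^{2/3}$. In the arrangement formed by $C$ and a standard family, $\alpha$
has $\Omega(L)$ traps with probability $1-O(L^{-10})$.
\end{lemma}

\begin{proof}
We may assume that $L$, and hence $n$, is large. Cut the set of directions into finitely
many open intervals of length at most $\gamma$. Apply Lemma~\ref{lem:trap} to these
intervals $I$ and to all $j\le50$, with one common small $\eta<1$. We call the set of
lines that are $\eta$-close to $\lambda_i$ a \emph{slot}. We take $\eta$ so small that
the slots of each trap are disjoint, and that their lines meet the unit disc, have
directions in $I$, and have angle at least $\eta$ with the $x$-axis.

Choose at least $L/4$ disjoint unit discs $\Delta_i$ centered at points $x_i\in\alpha$
and meeting $C$ only within $\alpha$. Call a random circle \emph{flat} if it meets some
$\Delta_i$ and has angle at most $L^{-9/20}$ with $C$. Call it \emph{very flat} if this
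angle is even at most $L^{-3/5}$. By (G2), the expected numbers of flat and of very flat
circles are $O(L^{1/10})$ and $O(L^{-1/5})$. A sum of independent indicators with mean
$m$ is at least $k$ with probability at most $m^k/k!$. So with probability
$1-O(L^{-10})$ there are at most $L^{1/5}$ flat circles and at most 49 very flat ones.
Condition on this, and on the indices and positions of the flat circles. The other
circles remain independent with densities $O(1)$.

Discard each $\Delta_i$ that is met by a flat circle which is not very flat. By (G3)
these are $O(L^{1/5}L^{3/5})$ discs. Also discard the $O(1)$ discs that contain a
crossing of two very flat circles, or of a very flat circle with $C$. At least $L/5$
discs remain.

Consider a remaining disc $\Delta_i$. By the pigeonhole principle there is a radius
$r\in\{1,\eta,\dots,\eta^{49}\}$ such that no very flat circle has its distance from
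$x_i$ in $(\eta r,r]$. Take the chart in which $B(x_i,r)$ is the unit disc and $C$ is the
$x$-axis. Together with $C$, the flat circles meeting this disc satisfy (b) of
Lemma~\ref{lem:trap} for some $j\le50$.

As $x_i$ lies in the band, some great-circle through $x_i$ has angle at most $\gamma$
with $Z$. One of our intervals $I$ consists of directions within $\gamma$ of the
direction of that circle. The slots of the trap for $j$ and $I$ then consist of circles
in $U$ that are not flat. Each active non-flat circle falls in a given slot with
probability $\Omega(1/n)$.

Let $E_i$ be the event that the non-flat circles meeting $B(x_i,r)$ are exactly one from
each of the $k$ slots. If $E_i$ occurs, then $B(x_i,r)$ is a trap for $C$. By (G1),
\[
\PP(E_i)\ \ge\ \Omega(n)^k\cdot\Omega(1/n)^k\cdot\bigl(1-O(1/n)\bigr)^n\ =\ \Omega(1).
\]
So the number $X$ of events $E_i$ that occur has mean $\Omega(L)$.

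By (G3), a non-flat circle meets at most $b=O(L^{9/20})$ of the discs, and it influences
only the corresponding events. It meets any disc at all with probability $O(L/n)$.
Exposing the circles one by one therefore gives a martingale for $X$ with differences
$O(b)$ and total conditional variance $O(b^2L)=O(L^{19/10})$. By Freedman's inequality,
$X\ge\EE X/2$ with probability $1-\exp(-\Omega(L^{1/10}))$.
\end{proof}

Fix a point $o\in Z$ and a large number $s$, and let $R$ be the set of all $\rho=2^is$
with $i\ge0$ and $\rho\le2\pi n$. For a suitable $c=c(\Lambda)>0$, call an arrangement
\emph{typical} if the following hold for all $\rho\in R$.
\begin{enumerate}[(T1)]
\item On each of its circles, every arc of length $\rho^{3/5}$ that lies in the band and
in $B(o,2\rho)$ has $c\rho^{3/5}$ traps.
\item There is no point $x\in B(o,2\rho)$ on one of its circles $C$ such that 32 other
circles meet $B(x,\rho^{1/4})$ and have angle at most $\rho^{-3/8}$ with $C$.
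\end{enumerate}

\begin{lemma}
\label{lem:typical}
For large $n$, our family with any $o(n)$ prescribed circles deleted is typical with
probability $1-O(s^{-2})$.
\end{lemma}

\begin{proof}
Fix $\rho$. Each circle $C$ meets $B(o,2\rho)$ with probability $O(\rho/n)$. We condition
on $C$ and consider the other circles, which form a standard family.

For (T1), cut $C$ into arcs with lengths between $\rho^{3/5}/4$ and $\rho^{3/5}/2$. Every
arc of length $\rho^{3/5}$ contains one of them. Only $O(\rho)$ of them lie in the band
and in $B(o,2\rho)$, and by Lemma~\ref{lem:arc} each of these fails with probability
$O(\rho^{-6})$.

For (T2), choose $O(\rho)$ points on $C$ such that each point of $C\cap B(o,2\rho)$ is
within distance 1 of one of them. By (G1), the probability that 32 circles as in (T2)
come within distance $\rho^{1/4}+1$ of a given point is
$O((\rho^{1/4}\rho^{-3/8})^{32})=O(\rho^{-4})$.

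Summing over the points, the arcs and the circles $C$ gives $O(\rho^{-2})$. The sum over
$\rho\in R$ is $O(s^{-2})$.
\end{proof}

\subsection{Walls}
\label{sec:walls}

Take the unscaled chart centered at $o$ in which $Z$ is the $x$-axis, and let
$\sigma\subset Z$ be the segment $[-s,s]$. The \emph{trace} of a family on $\sigma$ is
the list of indices and positions of its circles that meet $\sigma$. Given the trace,
the remaining circles are independent, each conditioned to miss $\sigma$, and for large
$n$ they have densities $O(1)$.

\begin{proposition}
\label{prop:wall}
For every large $s$ there is $p=p(\Lambda,s)>0$ such that the following holds for large
$n$ and every $o\in Z$. There is an event $W$, determined by the trace on $\sigma$, such
that $\PP(W)\ge p$ and
\[
\PP(\text{there is no antipodal 3-coloring}\mid W)=O(s^{-1/10}).
\]
\end{proposition}

\begin{proof}
Let $\nu=O(s)$ be the expected number of circles meeting $\sigma$, and put
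$v=\lfloor\nu\rfloor$. Let $y=(y_1,\dots,y_v)$ be lines that cross $\sigma$ in distinct
interior points. A \emph{completion} of $y$ is a tuple $z$ of $20v$ lines such that
\begin{itemize}
\item each line of $z$ has slope less than $s^{-41}$ in absolute value,
\item the arrangement $y\cup z$ has $v$ disjoint seeds, all within distance less than
$1/s$ of $\sigma$, and
\item each line of $y\cup z$ crosses the interior of $\sigma$ in the interior of one of
these seeds.
\end{itemize}

\paragraph{Claim 1.} The completions of $y$ form a nonempty open set.

\begin{proof}
Through the point $y_i\cap\sigma$ draw a line $\lambda_i\ne y_i$ with slope in
$(0,s^{-41})$. Take small disjoint discs about these points such that the $i$-th disc
meets none of the lines $y_j,\lambda_j$ with $j\ne i$. Now apply
Lemma~\ref{lem:squeeze} to each pair $y_i,\lambda_i$. All three conditions are stable
under small perturbations of $y$ and $z$.
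\end{proof}

Let $J$ be a set of $20v$ indices of active circles, and let $\cA_J$ be the family
without these circles. Call a trace $y$ of $\cA_J$ \emph{good} if it has exactly $v$
circles and
\[
\PP(\cA_J\text{ is not typical}\mid y)\le s^{-1/2}.
\]
Let $W_J$ be the event that $\cA_J$ has a good trace $y$ and that the circles indexed by
$J$ form a completion of $y$. Let $W$ be the union of all $W_J$. Since the lines of a
completion meet $\sigma$, the event $W$ is determined by the trace of the whole family.

\paragraph{Claim 2.} There is $p=p(\Lambda,s)>0$ with $\PP(W)\ge p$ for large $n$.

\begin{proof}
The number of circles of $\cA_J$ meeting $\sigma$ is a sum of independent indicators,
each with mean $O(s/n)$, and the total mean is $\nu-o(1)$. By Poisson approximation it
equals $v$ with probability $\Omega(s^{-1/2})$. By Lemma~\ref{lem:typical} and Markov's
inequality, the displayed condition fails with probability $O(s^{-3/2})$. So the trace
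of $\cA_J$ is good with probability at least $1/s$.

Let $h(y)$ be the Lebesgue measure of the set of completions of $y$. By Claim~1 this
function is positive almost everywhere. It depends on $s$ and $v$, but not on $n$. The
probability that the trace has $v$ circles and satisfies $h(y)<h_0$ is at most $O(1)^v$
times the Lebesgue measure of $\{y: h(y)<h_0\}$. For some $h_0=h_0(\Lambda,s)>0$ this is
at most $1/(2s)$.

All lines of a completion lie in $U$. Therefore
$\PP(W_J)\ge \frac{h_0}{2s}\,\Omega(1/n)^{20v}$. There are at least
$\binom{\lfloor\beta n\rfloor}{20v}$ sets $J$. Each outcome lies in at most $2^{21v}$ of
the events $W_J$, because exactly $21v$ circles meet $\sigma$ in $W_J$. The claim
follows.
\end{proof}

Now condition on a trace that belongs to $W_J$, and write it as $y\cup z$ as above. For
$\rho\in R$, let $\cD_\rho=\{Z\}$ if $\rho\le s^{40}$, and let $\cD_\rho$ be the set of
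circles of $z$ otherwise.

\paragraph{Claim 3.} With conditional probability $1-O(s^{-1/10})$ the following hold.
\begin{enumerate}[(i)]
\item The arrangement $\cA_J$ is typical.
\item No circle that misses $\sigma$ comes within distance $1/s$ of $\sigma$.
\item For all $\rho\in R$ and $D\in\cD_\rho$, no circle that misses $\sigma$ has angle at
most $\rho^{-11/20}$ with $D$ and comes within distance 2 of $D\cap B(o,3\rho)$.
\end{enumerate}

\begin{proof}
The family $\cA_J$ is independent of the circles indexed by $J$. As $y$ is good, (i)
fails with probability at most $s^{-1/2}$. The lines that miss a segment but come within
distance $1/s$ of it have Lebesgue measure $O(1/s)$, so (ii) fails with probability
$O(1/s)$. By (G2), a given pair $\rho,D$ violates (iii) with probability
$O(\rho^{-1/10})$. The sum over all pairs is $O(s^{-1/10})+O(v\,s^{-4})=O(s^{-1/10})$.
\end{proof}

\paragraph{Claim 4.} If (i)--(iii) hold, then there is an antipodal 3-coloring.

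\begin{proof}
Suppose not, and let $\widetilde K$ be the lift of a critical subgraph. By (ii), the
seeds of $y\cup z$ are seeds of the whole arrangement. Every edge that meets $\sigma$
has an endpoint in one of them. By Lemma~\ref{lem:seed}, $\sigma$ therefore lies in a
face $F$ of $\widetilde K$. By Lemma~\ref{lem:convex} this face is convex. In
particular, the circles carrying its sides miss $\sigma$, and so they belong to $\cA_J$.

The arc $F\cap Z$ contains $\sigma$ and has length at most $\pi n$. Choose $\rho\in R$
such that this length lies in $(\rho/2,\rho]$. Starting at an endpoint of $F\cap Z$,
follow the boundary of $F$ for a length of $\gamma\rho/7$. The resulting path $P$ lies
in the band and in $B(o,2\rho)$. Put $L=\rho^{3/5}$.

Suppose first that $P$ contains an arc $\alpha$ of length $L$ of a single circle. By
(T1), $\alpha$ has $cL$ traps in $\cA_J$. We count the unit discs of these traps that are
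met by a circle of $z$. If $\rho\le s^{40}$, then the circles of $z$ stay within distance
1 of $Z$ throughout $B(o,3\rho)$, by the bound on their slopes. So in either case the
center of such a disc is within distance 2 of a circle of $\cD_\rho$. By (iii) and (G3),
the number of such discs is
\[
O\bigl(|\cD_\rho|\,\rho^{11/20}\bigr)=O\bigl(\rho^{23/40}\bigr)<c\rho^{3/5},
\]
since $|\cD_\rho|=O(\rho^{1/40})$ and $\rho\ge s$ is large. Thus one of the traps is a
trap of the whole arrangement, and $\alpha$ contains a reducible vertex. This is
impossible because $\alpha\subset\widetilde K$.

Hence $P$ contains $\Omega(\rho^{2/5})$ consecutive complete sides of $F$, each shorter
than $L$. The exterior angles of a convex spherical polygon sum to at most $2\pi$. So
there are 33 consecutive sides in $P$ whose 32 intermediate exterior angles have sum
$\varphi=O(\rho^{-2/5})$. Let $p_0,\dots,p_{32}$ be the inner unit normals of their
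circles, which are distinct. Let $x_i$ be the corner between sides $i-1$ and $i$. Since
$x_i$ is orthogonal to $p_{i-1}$ and to $p_i$, for $k\le32$ we get
\[
|\langle p_k,x_1\rangle|
=\Bigl|\sum_{i=1}^{k}\langle p_i-p_{i-1},\,x_1-x_i\rangle\Bigr|
\le 32L\varphi=O(\rho^{1/5}).
\]
So all 33 circles come within distance $O(\rho^{1/5})$ of $x_1$, and each has angle
$O(\rho^{-2/5})$ with the first one. For large $s$ this contradicts (T2).
\end{proof}

Claims 2, 3 and 4 together prove the proposition.
\end{proof}

\subsection{Finding a wall}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the event that there is no antipodal 3-coloring. Choose $s$ so large that the
conditional probability in Proposition~\ref{prop:wall} is at most $\varepsilon/4$, and
let $p$ be the corresponding constant. Choose $m\ge16/(\varepsilon p)$ equally spaced
points on a quarter of $Z$. Let $\sigma_1,\dots,\sigma_m$ be the segments and
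$W_1,\dots,W_m$ the events that the proposition provides at these points. In the rest of
the proof, constants may depend on $s$ and $m$.

Let $i\ne j$. A circle meets $\sigma_i$ with probability $O(1/n)$, and it meets both
$\sigma_i$ and $\sigma_j$ with probability $O(1/n^2)$. So the joint distribution of its
traces on $\sigma_i$ and $\sigma_j$ is within total variation distance $O(1/n^2)$ of the
product of the marginals. Summing over the $n$ independent circles gives
$\PP(W_i\cap W_j)=\PP(W_i)\PP(W_j)+O(1/n)$.

Let $X$ count the events $W_i$ that occur. Then $\EE X\ge mp$ and
$\operatorname{Var}X\le\EE X+o(1)$. By Chebyshev's inequality,
\[
\PP\bigl(X\le\tfrac12\EE X\bigr)\le\frac{4}{mp}+o(1)\le\frac{\varepsilon}{4}+o(1).
\]
On the other hand,
\[
\PP\bigl(N\text{ and }X>\tfrac12\EE X\bigr)
\le\frac{2}{\EE X}\sum_{i=1}^m\PP(N\cap W_i)\le\frac{\varepsilon}{2}.
\]
Thus $\PP(N)\le\frac34\varepsilon+o(1)$. All estimates are uniform in the distributions
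of the circles and in the outcome of the coins on which we conditioned in
Section~\ref{sec:prelim}. This proves the theorem.
\end{proof}

\section{Arrangements without antipodal 3-colorings}
\label{sec:antipodal}

Based on their computations for small sizes, Chiu et al.\ conjectured that antipodal
3-colorings exist for all simple arrangements of $n\ge7$
great-pseudocircles~\cite[Conjecture~17(c)]{Chiu}. Counterexamples come from the
following result on arrangements with many triangles.

\begin{proposition}[Blanc~{\cite[Sections~3--5]{Blanc}}]
\label{prop:blanc}
For every $n=24\cdot2^t+2$ with $t\ge0$ there is a simple arrangement of $n$ pseudolines
in the projective plane with $(n(n-1)-5)/3$ triangular faces. No two of them share an
edge, and the five edges that bound no triangle form a pentagon.
\end{proposition}

The counting argument below is the one used in~\cite[Lemma~5]{Chiu} for planar graphs.
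The new point is that it applies to Blanc's arrangements in the projective plane.

\begin{theorem}
\label{thm:antipodal}
For every $n=24\cdot2^t+2$ with $t\ge0$ there is a simple arrangement of $n$
great-pseudocircles that has no antipodal 3-coloring.
\end{theorem}

\begin{proof}
Lift the arrangement of Proposition~\ref{prop:blanc} to the sphere. Its projective graph
is 4-regular, with $V$ vertices say. The edges are partitioned into $q$ triangles and one
5-cycle, and each vertex lies on exactly two of these cycles. Hence $2V=3q+5$, and $q$ is
odd.

An independent set $I$ has at most one vertex on each triangle and at most two on the
5-cycle. So $2|I|\le q+2$, and by parity $2|I|\le q+1$. It follows that
$6|I|\le3q+3=2V-2$. Three independent sets therefore cannot cover all $V$ vertices.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} shows that counterexamples to Conjecture~\ref{conj:FHNS}, if there
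are any, are rare, and that a small random perturbation is very likely to make a large
one 3-colorable. It does not settle the conjecture. Walls occur with a tiny probability,
so the proof also gives no useful value of $n_0$.

The theorem complements the result of~\cite{Chiu} on $\triangle$-saturated arrangements
and does not contain it. A seed has two quadrilateral faces with a common edge, so
$\triangle$-saturated arrangements contain no seeds, whereas our random arrangements do.
Theorem~\ref{thm:antipodal} explains why seeds alone cannot suffice. Our argument
produces antipodal colorings, and for some arrangements with many triangles these do not
exist. A proof of the conjecture that also covers great-pseudocircles has to distinguish
the sphere from the projective plane. On the sphere the arrangements of
Theorem~\ref{thm:antipodal} have two exceptional pentagons, and the parity obstruction
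disappears.

Theorem~\ref{thm:seed} is purely combinatorial, so seeds are also reducible in
arrangements of pseudocircles. Our probabilistic estimates, however, use straightness
and independence. We end with two questions.

\begin{question}
Does the proportion of 3-colorable arrangements among all combinatorial types of simple
arrangements of $n$ great-pseudocircles tend to~1?
\end{question}

\begin{question}
Are there arbitrarily large simple arrangements of genuine great-circles without an
antipodal 3-coloring?
\end{question}

\end{document}
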